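\documentclass[11pt,a4paper,reqno]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aone}{\textbf{($\mathcal{A}$1)}}
\newcommand{\Atwo}{\textbf{($\mathcal{A}$2)}}

\title{A variational proof of the asymptotic laws for quasi-periodic
Schr\"odinger cocycles at the bottom of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take a Schr\"odinger cocycle over a Diophantine rotation, at large coupling,
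whose $C^2$ potential has a unique and non-degenerate minimum. A theorem of
Ohlson Timoudas says that, as the energy increases to the bottom of the
spectrum, the distance $\delta$ between the stable and unstable directions
vanishes linearly, while their $C^1$-norms grow like $\delta^{-1/2+o(1)}$.

We give a short, self-contained proof, in which the multiscale construction is
replaced by one inequality for the second eigenvalue of a finite box. The proof
also shows that the loss in the lower bound for the norms is at most
logarithmic.
\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$, let $\omega$ be irrational, and let $v:\T\to\R$ be continuous.
We study the skew-product $(\theta,x)\mapsto(\theta+\omega,A_E(\theta)x)$ on
$\T\times\R^2$, with
\[
A_E(\theta)=\begin{pmatrix}0&1\\-1&\lambda^2v(\theta)-E\end{pmatrix}.
\]
Its orbits are the sequences $\big(\theta+n\omega,(u(n-1),u(n))\big)$ for which
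$H_\theta u=Eu$, where
\[
(H_\theta u)(n)=-u(n+1)-u(n-1)+\lambda^2v(\theta+n\omega)u(n).
\]
As the rotation is minimal, the spectrum of $H_\theta$ in $\ell^2(\Z)$ is the
same for all $\theta$. Let $E_0$ be its minimum. For $E<E_0$ the cocycle is
uniformly hyperbolic. The vectors over $\theta$ that decay in backward time form
a line, spanned by $(1,\psi^u_E(\theta))$, and those that decay in forward time
form a line, spanned by $(1,\psi^s_E(\theta))$. The question is how the graphs
of $\psi^u_E$ and $\psi^s_E$ meet as $E\nearrow E_0$.

This collision was discussed by Herman \cite[4.8--4.14]{Her}. For large
$\lambda$, Bjerkl\"ov \cite{Bj} described the dynamics at $E_0$, and obtained an
exponentially decaying eigenfunction there, by an induction on scales related to
that of Young \cite{You}. Other multiscale treatments of large coupling include
\cite{Sin,FSW,GSV}. Power laws at the breakdown of hyperbolicity were found
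numerically by Haro and de la Llave \cite{HL}, and the linear law for the
distance was proved for one family of cocycles by Bjerkl\"ov and Saprykina
\cite{BS}.

For the cocycles above, the laws for both the distance and the $C^1$-norms are
due to Ohlson Timoudas \cite{OT}. His proof, the only one we know of, takes the
induction of \cite{Bj} as its starting point. It then adds stopping times,
statistics of returns to the critical intervals, and estimates for second
derivatives along orbits. For the related square-root law for the Lyapunov
exponent, see \cite{FOT,XGW}.

\section{Our results}

Throughout, $v$ is $C^2$ and attains its minimum at exactly one point, at which
$v''>0$. The frequency satisfies, for some $\kappa>0$ and $\tau\ge1$,
\begin{equation}\label{DC}
\dist(n\omega,\Z)>\kappa|n|^{-\tau}\qquad\text{for all }n\in\Z\setminus\{0\}.
\end{equation}
These are the standing hypotheses of \cite{OT}. For $E<E_0$, put
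\[
\delta(E)=\min_{\theta\in\T}|\psi^u_E(\theta)-\psi^s_E(\theta)|.
\]

\begin{thm}[Main result]\label{main}
There is a $\lambda_0=\lambda_0(v,\kappa,\tau)$ such that the following holds
for each $\lambda>\lambda_0$. For every $E<E_0$, the minimum $\delta(E)$ is
attained at exactly one point $\theta_c(E)$. There is a constant
$C_1\in[1,\frac32]$ such that
\begin{equation}\label{linear}
\delta(E)=C_1(E_0-E)+o(E_0-E)\qquad\text{as }E\nearrow E_0.
\end{equation}
Moreover, there is a $C_2>0$ such that, for all $E\in[E_0-1,E_0)$ and for both
$\psi=\psi^u_E$ and $\psi=\psi^s_E$,
\begin{equation}\label{norms}
\frac{1}{C_2\sqrt{\delta(E)}\,\log(5/\delta(E))}\le\|\psi\|_{C^1}
\le\frac{C_2}{\sqrt{\delta(E)}}.
\end{equation}
\end{thm}

\begin{remark}
This contains \cite[Theorem 2.1]{OT}, where the lower bound is a constant times
$\delta^{-(1-\epsilon)/2}$ for some positive $\epsilon(E)\to0$. Indeed, we will
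see that $\delta\le\frac32$ in \eqref{norms}, so that $L=\log(5/\delta)>1$. Then
$\epsilon=2L^{-1}\log L$ lies in $(0,1)$, tends to $0$, and satisfies
$1/L=(\delta/5)^{\epsilon/2}$. The range $[E_0-1,E_0)$ includes the range of
energies treated in \cite{OT}.
\end{remark}

No result of \cite{OT} or \cite{Bj} is used. We need only standard linear
algebra: the min--max principle, Cauchy interlacing, Cramer's rule and the
Perron--Frobenius theorem. On the other hand, our argument depends on
self-adjointness, whereas the method of \cite{OT} is also aimed at non-linear
systems.

\section{Outline of the paper}

Section \ref{sec:basics} expresses $\psi^u_E$, $\psi^s_E$ and their difference
through minima of a quadratic form. Section \ref{sec:ideas} explains the
argument and where its ingredients come from. In Section \ref{sec:main} we
deduce Theorem \ref{main} from two assumptions on the minimisers, and in Section
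\ref{sec:assumptions} we prove both of them. An estimate for finite Green's
functions, needed there, is proved in Appendix \ref{sec:green}.

\section{Notation, assumptions and basics}\label{sec:basics}

\subsection{Basic notation}

After translating $\theta$ and $E$, we have $\min v=v(0)=0$, and therefore
$-2\le E_0\le0$. Fix an arc $I$ around $0$, and a $c_0>0$, such that
\[
v''\ge c_0\ \text{ on } I,\qquad v\ge c_0\ \text{ on }\T\setminus I.
\]
We will use the constants
\begin{equation}\label{constants}
M=\max|v''|,\qquad K=16/c_0,\qquad a=\min\{1,\kappa^2/(5K)\},\qquad
\alpha=2\tau+1.
\end{equation}
The letter $C$ stands for constants $\ge1$ that depend only on $v,\kappa,\tau$,
and may change from line to line. We always take $\lambda$ to be large in terms
of $v,\kappa,\tau$. Sequences are real, and $(e_n)$ is the standard basis of
$\ell^2(\Z)$. For $E\le E_0$ we write
\[
t=E_0-E,\qquad B=\lambda^2+t,\qquad
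q_\theta(f)=\langle f,(H_\theta-E)f\rangle .
\]
Thus $t\|f\|^2\le q_\theta(f)\le CB\|f\|^2$.

For an interval $\Lambda\subset\Z$, finite or not, let $H_\Lambda$ be the
restriction of the matrix $H_\theta$ to $\Lambda$. Elements of $\ell^2(\Lambda)$
are extended by zero. If $\Lambda$ is finite, then
$\mu_1(\Lambda)\le\mu_2(\Lambda)\le\cdots$ are the eigenvalues of
$H_\Lambda-E_0$, and
\[
\nu_j(\Lambda)=\mu_j(\Lambda)+t,\qquad
P_\Lambda=\det(H_\Lambda-E)=\prod_j\nu_j(\Lambda)\le(CB)^{|\Lambda|},\qquad
P_\emptyset=1.
\]
We have $\mu_1(\Lambda)>0$. Otherwise the non-negative operator $H_\theta-E_0$
would annihilate a non-zero sequence of finite support, which the three-term
recursion forbids. So the Green's function $G_\Lambda=(H_\Lambda-E)^{-1}$ exists
when $t>0$, and also when $t=0$ and $\Lambda$ is finite.

For large $c$, the matrix $T=c-(H_\Lambda-E)$ is irreducible with non-negative
entries, and $G_\Lambda=\sum_{k\ge0}c^{-k-1}T^k$. Hence $G_\Lambda$ has positive
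entries, and $G_\Lambda(m,n)\le t^{-1}(1-t/c)^{|m-n|}$ if $t>0$. For finite
$\Lambda$, the Perron--Frobenius theorem gives a positive eigenvector for
$\mu_1(\Lambda)$, the \emph{ground state} of $\Lambda$.

\subsection{The invariant directions as minima}

Let $t>0$. The Cauchy--Schwarz inequality for the form $q_\theta$, applied to
$w$ and $G_\Lambda e_n$, reads
\begin{equation}\label{CS}
w(n)^2\le G_\Lambda(n,n)\,q_\theta(w)\qquad
(w\in\ell^2(\Lambda),\ n\in\Lambda).
\end{equation}
Consequently, if $0\in\Lambda$, then
\begin{equation}\label{var}
F_\Lambda(\theta):=\frac1{G_\Lambda(0,0)}
=\min\{q_\theta(f):f\in\ell^2(\Lambda),\ f(0)=1\}.
\end{equation}
The minimiser is $f=F_\Lambda(\theta)G_\Lambda e_0$. It is positive on
$\Lambda$, and
\begin{equation}\label{EL}
(H_\Lambda-E)f=F_\Lambda(\theta)e_0,\qquad
1\le\|f\|^2\le F_\Lambda(\theta)/t.
\end{equation}
The function $F_\Lambda$ is $C^2$, because $\theta\mapsto H_\theta$ is $C^2$ in
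the operator norm. We abbreviate $F=F_\Z$, and write $f_\theta$ for the
minimiser on $\Z$.

Continue the minimisers on $(-\infty,0]$ and $[0,\infty)$ to solutions $u^-$ and
$u^+$ of $H_\theta u=Eu$ on $\Z$. They decay exponentially at $-\infty$ and
$+\infty$, respectively, so they give the unstable and stable directions. By
\eqref{EL}, $u^-(1)=F_{(-\infty,0]}(\theta)$ and
$u^+(-1)=F_{[0,\infty)}(\theta)$. Gluing the two minimisers at $0$ produces
$f_\theta$, and then \eqref{EL} gives $F(\theta)=u^-(1)-u^+(1)$. We have
recovered the classical formulae
\begin{equation}\label{dictionary}
\psi^u_E(\theta+\omega)=F_{(-\infty,0]}(\theta),\qquad
\psi^s_E(\theta)=\frac1{F_{[0,\infty)}(\theta)},\qquad
(\psi^u_E-\psi^s_E)(\theta+\omega)=F(\theta).
\end{equation}
In particular,
\begin{equation}\label{delta}
\delta(E)=\min_\T F
=\min\{q_\theta(f):\theta\in\T,\ f\in\ell^2(\Z),\ f(0)=1\}\ge t.
\end{equation}
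Testing \eqref{var} with $e_0$, we also see that, for $0<t\le1$,
\begin{equation}\label{cone}
\Gamma^{-1}\le\psi^s_E<\psi^u_E\le\Gamma,\qquad
\text{where }\Gamma=\lambda^2\max v+3.
\end{equation}

\section{Ideas and sketch of the proof}\label{sec:ideas}

Two parts of the theorem come almost directly from \eqref{var}. The ratio
$\delta/t$ is monotone, so the linear law follows once this ratio is bounded.
The upper bound in \eqref{norms} is Glaeser's inequality
$(y')^2\le2y\sup|y''|$ for non-negative functions \cite{Gl}, applied to
$y(\theta)=q_\theta(f)$. For the lower bound we keep the idea of \cite{OT}: the
distance has a logarithmic derivative of size $\delta^{-1/2}$ near its minimum,
and this is carried along the orbit, with products of the ratios
$\psi^s_E/\psi^u_E$ as weights. We sum over the whole orbit, which gives an
exact identity and makes stopping times unnecessary.

What remains is to show that near-minimisers in \eqref{delta} decay
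exponentially, and that their phases are close together. Both facts follow from
the inequality
\[
\mu_2(J)\ge a\lambda^2|J|^{-\alpha},
\]
and this inequality in turn follows from them. A smallest counterexample $J$
would contain two shorter intervals, each carrying a near-minimiser. The two
phases would be very close, yet differ by $p\omega$ with $0<|p|<|J|$, and
\eqref{DC} excludes this.

Two familiar devices enter. Bounding a determinant from below by counting
eigenvalues is a finite-volume form of the Thouless formula; it is used in this
way, for monotone potentials, by Jitomirskaya and Kachkovskiy \cite{JK}.
Deducing decay from the fact that the box at the centre of a solution is
resonant, so that nearby boxes are not, is a standard step in proofs of
localisation \cite{DK,Ji}.

\section{Proof of Main Theorem}\label{sec:main}

\subsection{List of assumptions}

In Section \ref{sec:assumptions} we prove that the following statements hold for
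every $E<E_0$.

\begin{itemize}
\item[\Aone] $\delta(E)\le\frac32t$.
\item[\Atwo] If $F(\theta)\le2t$, and $\theta_*$ is any minimum point of $F$,
then
\begin{align}
f_\theta(n)&\le2^{-|n|}\quad\text{for all }n\in\Z,\label{A2decay}\\
\lambda^2\dist(\theta,\theta_*)^2&\le K\big(F(\theta)-\delta(E)\big).
\label{A2quad}
\end{align}
\end{itemize}

\subsection{The minimum distance}

By \Aone, we may apply \eqref{A2quad} to any two minimum points of $F$, and so
they coincide. By \eqref{dictionary}, the distance is minimal only at
$\theta_c=\theta_*+\omega$. Next, \eqref{delta} gives
\[
\frac{\delta(E)}t=\min_{\theta,\ f(0)=1}
\Big(\frac{\langle f,(H_\theta-E_0)f\rangle}{t}+\|f\|^2\Big).
\]
Since $H_\theta-E_0\ge0$, this quantity can only increase when $t$ decreases. It
lies in $[1,\frac32]$, so it has a limit $C_1\in[1,\frac32]$ as $t\searrow0$.
This proves \eqref{linear}.

In the rest of this section $0<t\le1$. Recall that $t\le\delta(E)\le\frac32t$.

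\subsection{The upper bound for the norms}

Let $f$ be the minimiser for $F_\Lambda(\theta)$. The function
$x\mapsto q_x(f)$ lies above $F_\Lambda$ and touches it at $\theta$, so the two
have the same derivative there. By \eqref{EL}, its second derivative is at most
$M\lambda^2F_\Lambda(\theta)/t$. Hence, for all $h\in\R$,
\[
0\le q_{\theta+h}(f)\le F_\Lambda(\theta)+F_\Lambda'(\theta)h
+\frac{M\lambda^2F_\Lambda(\theta)}{2t}h^2.
\]
The discriminant cannot be positive, so
$|F_\Lambda'/F_\Lambda|\le\lambda\sqrt{2M/t}$. We apply this to the two
half-lines. By \eqref{dictionary} and \eqref{cone}, the derivatives of
$\psi^u_E$ and $\psi^s_E$ are at most $\Gamma\lambda\sqrt{2M/t}$ in absolute
value. The upper bound in \eqref{norms} follows.

\subsection{The lower bound for the norms}

By \eqref{A2quad}, the set $\{F\le2t\}$ lies within distance
$\sqrt{Kt}/\lambda<\frac12$ of $\theta_*$. Move to the right from $\theta_*$,
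where $F\le\frac32t$, until $F$ first equals $2t$. The mean value theorem gives
a point $\theta$ on the way with
\begin{equation}\label{steep}
F(\theta)\le2t,\qquad
\frac{F'(\theta)}{F(\theta)}\ge\frac{\lambda}{4\sqrt{Kt}}.
\end{equation}
Along its orbit, with primes denoting derivatives in $\theta$, put
\[
r_n=\psi^u_E(\theta+(n+1)\omega),\qquad s_n=\psi^s_E(\theta+(n+1)\omega),\qquad
d_n=r_n-s_n=F(\theta+n\omega),
\]
and let $\rho_n=s_n/r_n\in(0,1)$ and $\ell_n=d_n'/d_n$. Define weights by
$x_0=1$, and $x_n=\rho_0\cdots\rho_{n-1}$, $x_{-n}=\rho_{-1}\cdots\rho_{-n}$ for
$n\ge1$.

Both $(r_n)$ and $(s_n)$ obey the recursion
$z_{n+1}=\lambda^2v(\theta+(n+1)\omega)-E-1/z_n$, so $d_{n+1}=d_n/(r_ns_n)$.
Also, $f_\theta(n)=s_0\cdots s_{n-1}$ and
$f_\theta(-n)=(r_{-1}\cdots r_{-n})^{-1}$ for $n\ge1$. It follows that
$x_n=f_\theta(n)^2d_n/d_0$ for every $n\in\Z$. By \eqref{A2decay},
\eqref{delta} and \eqref{cone},
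\begin{equation}\label{weights}
x_n\le\min\{1,\,4^{-|n|}\Gamma/t\},\qquad\text{and so}\qquad
\sum_{n\in\Z}x_n\le C\log(\Gamma/t).
\end{equation}

The relation $d_{n+1}=d_n/(r_ns_n)$ gives
$\ell_{n+1}=\ell_n-r_n'/r_n-s_n'/s_n$. We use $r_n'-s_n'=d_n\ell_n$ to eliminate
either $s_n'$ or $r_n'$, and obtain
\[
\ell_n=\rho_n\ell_{n+1}+(1+\rho_n)\frac{r_n'}{r_n},\qquad
\ell_{n+1}=\rho_n\ell_n-(1+\rho_n)\frac{s_n'}{s_n}.
\]
Iterate the first identity forwards and the second one backwards. For fixed $E$
the sequence $(\ell_n)$ is bounded, and $x_n\to0$ as $|n|\to\infty$. Therefore
\[
\frac{F'(\theta)}{F(\theta)}=\ell_0
=\sum_{n\ge0}(x_n+x_{n+1})\frac{r_n'}{r_n}
=-\sum_{n<0}(x_n+x_{n+1})\frac{s_n'}{s_n}.
\]
Together with \eqref{steep}, \eqref{weights} and \eqref{cone}, this yields
\[
\frac{\lambda}{4\sqrt{Kt}}\le C\,\Gamma\log(\Gamma/t)\,\max_\T|\psi'|
\]
for each of $\psi=\psi^u_E$ and $\psi=\psi^s_E$. As $\Gamma$ does not depend on
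$E$, this is the lower bound in \eqref{norms}. \qed

\section{Proof of assumptions}\label{sec:assumptions}

In this section $E\le E_0$ is arbitrary. We call an interval $\Lambda\subset\Z$
\emph{gapped} at the phase $\theta$ if
\begin{equation}\label{gap}
\mu_2(J)\ge a\lambda^2|J|^{-\alpha}
\end{equation}
for every finite interval $J\subset\Lambda$ with $|J|\ge2$. Since $a\le1$, it
then follows that $\nu_2(J)\ge aB|J|^{-\alpha}$. We will show in Proposition
\ref{prop:gap} that all intervals are gapped. Lemma \ref{lem:green} in the
appendix, which uses only the definition, says that a finite gapped interval $J$
satisfies
\begin{equation}\label{green}
\nu_1(J)\,G_J(m,n)\le C^{|J|}B^{-|m-n|}\qquad(m,n\in J).
\end{equation}

A \emph{peak} at the energy $E$, with phase $\theta$ and defect $D$, is a
sequence $f:\Z\to[0,1]$ with $f(0)=1$, which vanishes outside an interval
$\Lambda$ that is gapped at $\theta$, and satisfies
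\begin{equation}\label{peak}
(H_\theta-E)f=De_0\ \text{ on }\Lambda,\qquad 0\le D\le2\sqrt{Bt}.
\end{equation}

\subsection{Peaks decay exponentially}

\begin{lemma}\label{lem:decay}
Every peak satisfies $f(n)\le(C/\sqrt B)^{|n|}$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Let $n\in\Lambda\setminus\{0\}$, and let $k\ge0$ be the integer with
$2k<|n|\le2k+2$. For $m\in\{0,n\}$, put $J_m=[m-k,m+k]\cap\Lambda$. These two
intervals are disjoint. If $J_m=[i,j]$, then \eqref{peak} gives
\[
f(m)=G_{J_m}(m,i)f(i-1)+G_{J_m}(m,j)f(j+1)+
\begin{cases}D\,G_{J_0}(0,0),&m=0,\\0,&m=n.\end{cases}
\]
Each end of $J_m$ either is at distance $k$ from $m$, or is an end of $\Lambda$,
in which case its term vanishes. From \eqref{green}, $f\le1=f(0)$ and
$G_{J_0}(0,0)\le1/\nu_1(J_0)$, we get
\begin{equation}\label{twoboxes}
\nu_1(J_0)\le D+2C^{2k+1}B^{-k},\qquad
\nu_1(J_n)f(n)\le2C^{2k+1}B^{-k}.
\end{equation}

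The smallest interval $J$ containing $J_0\cup J_n$ lies in $\Lambda$ and has at
most $2|n|$ sites. Apply the min--max principle to the span of the ground states
of $J_0$ and $J_n$. They are orthogonal, and
$q_\theta(g+\tilde g)\le2q_\theta(g)+2q_\theta(\tilde g)$ because
$q_\theta\ge0$. Hence
\[
\max\{\nu_1(J_0),\nu_1(J_n)\}\ge\tfrac12\nu_2(J)
\ge\gamma:=\tfrac12aB(2|n|)^{-\alpha}.
\]
We claim that $\nu_1(J_n)\ge\gamma^2/(16B)$. This is clear if
$\nu_1(J_n)\ge\gamma$, since $\gamma\le B$. Otherwise $\nu_1(J_0)\ge\gamma$. For
large $\lambda$ we have, uniformly in $k$,
\[
2C^{2k+1}B^{-k}\le2C\,2^{-k}\le\tfrac14aB(4k+4)^{-\alpha}\le\gamma/2.
\]
So $D\ge\gamma/2$ by \eqref{twoboxes}, and \eqref{peak} gives
$\nu_1(J_n)\ge t\ge D^2/(4B)\ge\gamma^2/(16B)$, as claimed.

In particular $\nu_1(J_n)\ge BC^{-|n|}$. The second inequality in
\eqref{twoboxes} now gives $f(n)\le C^{|n|}B^{-k-1}\le C^{|n|}B^{-|n|/2}$.
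\end{proof}

It follows that every peak is in $\ell^2(\Z)$, with
\begin{equation}\label{peaknorm}
\|f\|^2\le1+C\lambda^{-2},\qquad q_\theta(f)=D.
\end{equation}

\subsection{Peaks have nearby phases}

\begin{lemma}\label{lem:phases}
Let $f_1,f_2$ be peaks at the same energy $E<E_0$, with phases
$\theta_1,\theta_2$ and defects $D_1,D_2$. Then
\[
\lambda^2\dist(\theta_1,\theta_2)^2\le K\eta,\qquad
\text{where }\eta=D_1+D_2-2\delta(E).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(E)$. The functions $y_i(x)=q_x(f_i)-\delta$ are
non-negative by \eqref{delta}, and $y_1(\theta_1)+y_2(\theta_2)=\eta$. Since
$\delta\le q_0(e_0)=-E$, equation \eqref{peak} at the site $0$ gives
\[
\lambda^2v(\theta_i)\le D_i+E+2\le D_i-\delta+2\le\eta+2.
\]
If some $\theta_i$ is outside $I$, then $\eta\ge c_0\lambda^2/2$, and we are
done. So let $\theta_1,\theta_2\in I$, and let $h$ be the length of the arc
between them in $I$. Put
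\[
R=y_1(\theta_1)+y_1(\theta_2)+y_2(\theta_1)+y_2(\theta_2).
\]
By \eqref{peaknorm}, we have
$y_i''\ge\lambda^2(c_0-MC\lambda^{-2})\ge c_0\lambda^2/2$ on $I$. As $y_i\ge0$
at the midpoint of the arc, $y_i(\theta_1)+y_i(\theta_2)\ge c_0\lambda^2h^2/8$.
Thus
\begin{equation}\label{Rlower}
R\ge c_0\lambda^2h^2/4.
\end{equation}
On the other hand, with $w=f_1-f_2$, which vanishes at $0$,
\begin{equation}\label{Rupper}
\begin{aligned}
R-2\eta&=\lambda^2\sum_n\big(v(\theta_2+n\omega)-v(\theta_1+n\omega)\big)
\big(f_1(n)^2-f_2(n)^2\big)\\
&\le C\lambda^2h\sum_{n\ne0}|w(n)|\big(f_1(n)+f_2(n)\big).
\end{aligned}
\end{equation}

We estimate $w$. For $x\in\{\theta_1,\theta_2\}$, the parallelogram law and
\eqref{delta} give
\[
q_x(w)=2q_x(f_1)+2q_x(f_2)-4q_x\big(\tfrac12(f_1+f_2)\big)
\le2y_1(x)+2y_2(x)\le2R.
\]
As $w(0)=0$, the restrictions $w^+$ and $w^-$ of $w$ to $n>0$ and to $n<0$
satisfy $q_x(w^+)+q_x(w^-)=q_x(w)$. So $q_x(w^\pm)\le2R$.

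Let $\Lambda_i$ be the interval of $f_i$. Choose $i$ such that
$\Lambda^+=\Lambda_i\cap[1,\infty)$ is the larger of the two such sets, and work
at the phase $\theta_i$. Then $w^+$ is supported in $\Lambda^+$. For
$n\in\Lambda^+$, equation \eqref{peak} gives $f_i(n)=G_{\Lambda^+}(1,n)$. The
sequence $m\mapsto G_{\Lambda^+}(m,n)$ vanishes at $0$ and solves the eigenvalue
equation at the sites $1,\dots,n-1$, so
$G_{\Lambda^+}(n,n)=P_{[1,n-1]}\,G_{\Lambda^+}(1,n)$. By \eqref{CS} and Lemma
\ref{lem:decay},
\[
w(n)^2\le2R\,P_{[1,n-1]}\,f_i(n)\le C^{n}B^{n/2-1}R.
\]
The same argument applies to $w^-$. Using Lemma \ref{lem:decay} once more, we
get
\[
\sum_{n\ne0}|w(n)|\big(f_1(n)+f_2(n)\big)
\le\sqrt R\,\sum_{n\ne0}C^{|n|}B^{-|n|/4-1/2}
\le CB^{-3/4}\sqrt R\le C\lambda^{-3/2}\sqrt R.
\]
By \eqref{Rlower}, $\lambda h\le C\sqrt R$. Hence \eqref{Rupper} gives
$R-2\eta\le C\lambda^{-1/2}R\le R/2$. So $R\le4\eta$, and \eqref{Rlower} becomes
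$\lambda^2h^2\le16\eta/c_0=K\eta$.
\end{proof}

\subsection{The second eigenvalue}

This is the only place where the Diophantine condition is used.

\begin{prop}\label{prop:gap}
Every interval is gapped, at every phase.
\end{prop}

\begin{proof}
Suppose that \eqref{gap} fails at some phase $\theta$, and let $J$ be a
counterexample with the least number $N\ge2$ of sites. We work at the energy
$E=E_0-t$, where
\[
t=a\lambda^2N^{-\alpha}>\mu_2(J).
\]
Take an eigenvector $u$ for $\mu_2(J)$ orthogonal to the ground state. It takes
both signs. Let $\Lambda_1$ be a maximal interval on which $u>0$, and
$\Lambda_2$ a maximal interval on which $u<0$. These are disjoint and shorter
than $J$, and so they are gapped. At the sites next to $\Lambda_i$, the sequence
$u$ is zero or has the opposite sign. Hence the restriction $u_i$ of $|u|$ to
$\Lambda_i$ satisfies $(H_{\Lambda_i}-E_0)u_i\le\mu_2(J)u_i$ pointwise. Taking
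the inner product with $u_i$, we find that $\mu_1(\Lambda_i)\le t$, that is,
$\nu_1(\Lambda_i)\le2t$.

The trace of $G_{\Lambda_i}$ is therefore at least $1/(2t)$. Let
$G_{\Lambda_i}(p_i,p_i)=1/D_i$ be the largest diagonal entry. Since
$N^2t\le\lambda^2$, we have
\[
D_i\le2Nt\le2\sqrt{Bt}.
\]
No entry of a positive definite matrix exceeds its largest diagonal entry. So
$f_i(n)=D_i\,G_{\Lambda_i}(p_i+n,p_i)$ defines a peak on $\Lambda_i-p_i$, with
phase $\theta+p_i\omega$ and defect $D_i$. As $0<|p_1-p_2|<N$, condition
\eqref{DC} and Lemma \ref{lem:phases} give
\[
\lambda^2\kappa^2N^{-2\tau}\le K(D_1+D_2)\le4KNt=4Ka\,\lambda^2N^{-2\tau}.
\]
This contradicts the choice of $a$ in \eqref{constants}.
\end{proof}

\subsection{Proving \texorpdfstring{\Aone}{(A1)}}

At the phase $0$ we have $\mu_1([-N,N])\to0$ as $N\to\infty$, because sequences
of finite support are dense in $\ell^2(\Z)$. Let $p_N$ be a maximum point of the
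ground state $g_N$ of $[-N,N]$, and put $f_N(n)=g_N(p_N+n)/g_N(p_N)\in[0,1]$.
Along a subsequence, $f_N$ converges pointwise to some $f$, the phases
$p_N\omega$ converge to some $\theta\in\T$, and the ends of $[-N,N]-p_N$
converge in $\Z\cup\{\pm\infty\}$ to those of an interval $\Lambda\ni0$.

The limit satisfies $f(0)=1$, vanishes outside $\Lambda$, and solves
$(H_\theta-E_0)f=0$ on $\Lambda$. By Proposition \ref{prop:gap}, it is a peak at
the energy $E_0$, with defect $0$. By \eqref{peaknorm}, $\|f\|^2\le\frac32$ and
$\langle f,(H_\theta-E_0)f\rangle=0$. For any $E<E_0$, testing \eqref{delta}
with this $\theta$ and $f$ gives $\delta(E)\le t\|f\|^2\le\frac32t$. \qed

\subsection{Proving \texorpdfstring{\Atwo}{(A2)}}

Let $E<E_0$ and $F(\theta)\le2t$. By \eqref{EL}, $\|f_\theta\|^2\le2$. Since
$f_\theta(0)=1$, this forces $f_\theta\le1$. Moreover, $2t\le2\sqrt{Bt}$, and
$\Z$ is gapped. Thus $f_\theta$ is a peak with defect $F(\theta)$, and Lemma
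\ref{lem:decay} gives \eqref{A2decay}. By \Aone, the same reasoning shows that
$f_{\theta_*}$ is a peak with defect $\delta(E)$. Lemma \ref{lem:phases},
applied to these two peaks, is \eqref{A2quad}. \qed

\appendix

\section{Green's function estimates}\label{sec:green}

\begin{lemma}\label{lem:green}
If $E\le E_0$ and $J$ is a finite gapped interval, then \eqref{green} holds.
\end{lemma}

\begin{proof}
Let $N=|J|$, and let $k$ be an integer with $1\le k\le N/2$. Delete every
$(\lfloor N/k\rfloor+1)$-th site of $J$. This removes at most $k-1$ sites, and
leaves at most $k$ uncoupled intervals, each with at most $N/k$ sites. Since $J$
is gapped, each of them contributes at most one eigenvalue $\nu$ below
$aB(k/N)^\alpha$. By Cauchy interlacing, $H_J-E$ has at most $2k-1$ eigenvalues
below this number. That is, $\nu_{2k}(J)\ge aB(k/N)^\alpha$.

For $2\le j\le N$, take $k=\lfloor j/2\rfloor\ge j/3$. Since $N!\ge(N/e)^N$, we
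obtain
\[
P_J\ge\nu_1(J)\prod_{j=2}^NaB\Big(\frac j{3N}\Big)^\alpha
\ge\nu_1(J)\,C^{-N}B^{N-1}.
\]
For $m\le n$ in $J$, Cramer's rule now gives
\[
G_J(m,n)=\frac{P_{J\cap(-\infty,m)}\,P_{J\cap(n,\infty)}}{P_J}
\le\frac{(CB)^{N-1-(n-m)}}{\nu_1(J)\,C^{-N}B^{N-1}}.
\]
As $G_J$ is symmetric, this proves \eqref{green}.
\end{proof}

\end{document}
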